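\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\RZ}{RZ}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}

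\begin{document}

\title[Valuations of higher rank and non-lc ideals]{Valuations of higher rank and non-lc ideals on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boucksom, de Fernex, Favre and Urbinati described the multiplier ideal of a graded sequence of ideals on a normal complex variety by strict inequalities on real valuations, and pointed out that the log canonical analogue is false. Using quasi-monomial valuations of higher rank, we extend their theorem to a range of ideals running from the multiplier ideal to the maximal non-lc ideal. We find the exact rank that is needed and, in the log canonical case, the smallest possible set of test valuations. We also give two criteria involving only prime divisors, each with the optimal exponent. As a consequence we obtain a valuative criterion for the existence of a log canonical boundary, both locally and in the Calabi--Yau setting.
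\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multiplier ideals measure how far an ideal, or a graded sequence of ideals, is from being log terminal. For a graded sequence they are defined by testing a single member of the sequence against all divisors at once. A valuative characterization exchanges the two quantifiers: it looks at one valuation at a time, and lets the member depend on the valuation. We carry out this exchange for log canonical conditions as well, and determine which valuations it requires.

Let $X$ be a normal complex variety of dimension $n$, let $\fa_\bullet$ be a graded sequence of nonzero ideal sheaves on $X$, and let $c>0$. Following de Fernex and Hacon \cite{dFH09}, the $m$-limiting log discrepancy of a prime divisor $F$ on a birational model $Y$ of $X$ is
$$
A_X^{(m)}(\ord_F)=1+\ord_F(K_Y)-m^{-1}\ord_F\cO_X(-mK_X).
$$
Given a nonzero germ $f\in\cO_{X,x}$, we consider only valuations $\nu$ whose center specializes to $x$, and we set
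\begin{equation}\label{e:phi}
\phi_{m,t}(\nu):=\nu(f)+A_X^{(m)}(\nu)-\frac tm\,\nu(\fa_m).
\end{equation}
By definition, $f$ lies in the multiplier ideal $\cJ(X,\fa_\bullet^c)$ iff there is one $m$ such that $\phi_{m,c}>0$ on all divisorial valuations.

Fix a proper closed subscheme $N\subset X$ containing $\Sing(X)$ and the zero locus of $\fa_1$. Building on the smooth case \cite{FJ05,BFJ08,JM12}, Boucksom, de Fernex, Favre and Urbinati \cite[Theorems 1.1 and 1.2]{BdFFU} characterized the multiplier ideal in terms of
$$
\phi(\nu):=\sup_m\phi_{m,c}(\nu)=\nu(f)+A_X(\nu)-c\,\nu(\fa_\bullet).
$$
They proved that $f\in\cJ(X,\fa_\bullet^c)$ iff $\phi>0$ on all real valuations, and also iff $\phi(\nu)\ge\ep\,\nu(\cI_N)$ on all divisorial valuations for some $\ep>0$. Jonsson and Musta\c t\u a \cite{JM12} conjectured that the real valuations computing jumping numbers are quasi-monomial. Xu \cite{Xu20} showed that the log canonical threshold is computed by some quasi-monomial valuation, and the full conjecture was recently proved by Bao, Guan, Mi, Sun, Yuan and Zhou \cite{BGMSYZ}. It follows that positivity of $\phi$ need only be checked on quasi-monomial real valuations.

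All these criteria concern strict inequalities, and they break down when equality is allowed. As noted in \cite{BdFFU}, Zhang \cite{Zha14} found a threefold with $A_X\ge0$ that admits no log canonical boundary; see also \cite{Has20}. It does not even help to require that each real valuation satisfy $A_X^{(m)}\ge0$ for some $m$ (Example~\ref{eg:cone}). We show that the missing obstructions are valuations of higher rank.

\medskip

Let $\Sigma$ be a set of scheme points of $X$ that is stable under specialization. We say that $f$ \emph{passes $\nu$ at level $(m,t)$} if $\phi_{m,t}(\nu)\ge0$, with strict inequality when $\nu$ is nontrivial and centered in $\Sigma$. Let
$$
\cJ_\Sigma(X,\fa_\bullet^c)\subset\cO_X
$$
be the ideal of germs that, for some $m$, pass all divisorial valuations at level $(m,c)$. For $\Sigma=X$ this is the multiplier ideal. For $\Sigma=\emptyset$ it is the asymptotic version of the maximal non-lc ideal of Fujino, Schwede and Takagi \cite{FST11}. Taking for $\Sigma$ the points of codimension at least two gives the purely log terminal condition.

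A Krull valuation $\nu$ is \emph{quasi-monomial} if its rational rank and the transcendence degree of its residue field add up to $n$. For such a valuation we define $A_X^{(m)}(\nu)$ in the value group tensored with $\Q$, so that \eqref{e:phi} makes sense for rational $t$. We say that $f$ \emph{passes $\nu$} if it does so at some level $(m,t)$ with $t\ge c$ rational, and that $f$ \emph{fails $\nu$} otherwise. When $c$ is rational one can always take $t=c$. Our main result is the following.

\begin{thm}\label{t:1}
Assume that every point of $X\setminus\Sigma$ has codimension at most $k$, where $k\ge0$. Then
$$
\cJ_\Sigma(X,\fa_\bullet^c)=\left\{f\in\cO_X\mid f\text{ passes every quasi-monomial valuation of rank at most }k+1\right\}.
$$
On each affine open set $U$, a finite set of such valuations decides membership for all $f\in\cO(U)$.
\end{thm}

The case $\Sigma=X$, $k=0$ is the theorem of \cite{BdFFU}, in the form that results from \cite{BGMSYZ}. In the language of dual complexes, Theorem~\ref{t:1} implies that if each dual complex has a level at which $f$ passes all its rational points, then one level works for all dual complexes. The next result shows that the choice of test valuations is optimal. We call a valuation \emph{full} if its value group is isomorphic to $\Z^n$ as an abstract group.

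\begin{thm}\label{t:2}\leavevmode
\begin{enumerate}
\item[(a)] For each $0\le k<n$, the bound $k+1$ in Theorem~\ref{t:1} cannot be lowered.
\item[(b)] Let $\Sigma=\emptyset$. A germ at a closed point lies in $\cJ_\emptyset(X,\fa_\bullet^c)$ iff it passes every full valuation.
\item[(c)] If $X$ is smooth, no full valuation $\nu$ can be omitted in {\rm(b)}: near its center there are $\fa_\bullet$ and $f$ such that, for $c=1$, the only quasi-monomial valuation that $f$ fails is $\nu$.
\end{enumerate}
\end{thm}

There are also criteria involving only prime divisors $F$ over $X$. The first one below sharpens the divisorial criterion of \cite{BdFFU}, which is the case $\theta=-1$. The second holds for every $\Sigma$.

\begin{thm}\label{t:3}
Assume $n\ge2$.
\begin{enumerate}
\item[(a)] Let $-1\le\theta<1/(n-1)$. Then $f\in\cJ(X,\fa_\bullet^c)$ iff there is $\ep>0$ such that
$$
\phi(\ord_F)\ge\ep\,\ord_F(\cI_N)^{-\theta}\quad\text{for all $F$ centered in $N$.}
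$$
\item[(b)] Let $c$ be rational and $\theta>n-1$. Then $f\in\cJ_\Sigma(X,\fa_\bullet^c)$ iff, for infinitely many $m$, the germ $f$ passes at level $(m,c)$ every $F$ with $\ord_F(\cI_N)\le m^\theta$.
\end{enumerate}
Statement {\rm(a)} is false for $\theta=1/(n-1)$, and {\rm(b)} is false for $\theta=n-1$.
\end{thm}

The main step is a compactness property of quasi-monomial valuations (Theorem~\ref{t:compact}). We express log canonical inequalities as open conditions on the Riemann--Zariski space, which is quasi-compact, and prove that they hold everywhere as soon as they hold at the quasi-monomial points. The proof is an induction on the dimension through residues of differential forms. Each step uses the theorem of \cite{BGMSYZ} on real valuations, which we take as an input. The formula by which we extend the log discrepancy is modeled on Temkin's K\"ahler seminorm \cite{Tem16}; for the geometry of monomial valuations of higher rank, see \cite{AI22}. Part (a) of Theorem~\ref{t:3} needs only real valuations, and its use of Diophantine approximation is familiar from K-stability \cite{LXZ22}; see \cite{CJKL25} for related results on potentially klt pairs.

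In the last section we apply compactness to anticanonical divisors. This gives the following valuative criterion in the situation of Zhang's example.

\begin{cor}\label{c:4}
Let $X$ be a normal variety.
\begin{enumerate}
\item[(a)] If $X$ is affine, it admits an effective $\Q$-divisor $\Delta$ with $(X,\Delta)$ log canonical iff every full valuation $\nu$ centered on $X$ satisfies $A_X^{(m)}(\nu)\ge0$ for some $m$.
\item[(b)] There is an effective $\Delta\sim_\Q-K_X$ with $(X,\Delta)$ log canonical iff every full valuation $\nu$ centered on $X$ satisfies $A_{(X,\Delta_\nu)}(\nu)\ge0$ for some effective $\Delta_\nu\sim_\Q-K_X$.
\end{enumerate}
\end{cor}

Valuations of rank one do not detect the existence of such boundaries. We do not know the least rank that does in this special case.

\section{Valuations of arbitrary rank}

All varieties are defined over $\C$. In this section $K$ is the function field of a variety $X$ of dimension $n$.

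\subsection{The Riemann--Zariski space}
A \emph{valuation} is a Krull valuation $\nu$ of $K$ that is trivial on $\C$, considered up to equivalence. We write $\cO_\nu$, $\kappa(\nu)$ and $\Gamma_\nu$ for its ring, residue field and value group. Its \emph{rank} is the number of nonzero convex subgroups of $\Gamma_\nu$, and is at most the rational rank. Valuations of rank one are called \emph{real}. Abhyankar's inequality reads
$$
\dim_\Q(\Gamma_\nu\otimes\Q)+\operatorname{trdeg}_\C\kappa(\nu)\le n,
$$
and $\nu$ is quasi-monomial when equality holds. This includes the trivial valuation.

A \emph{coarsening} $\nu_1$ of $\nu$ is obtained by dividing $\Gamma_\nu$ by a convex subgroup. Weak inequalities pass from $\nu$ to $\nu_1$, and strict ones from $\nu_1$ to $\nu$. The ring $\cO_\nu$ is the preimage in $\cO_{\nu_1}$ of the ring of a valuation $\bar\nu$ of $\kappa(\nu_1)$, and we write $\nu=\nu_1*\bar\nu$. Rational ranks add under this operation, so $\nu$ is quasi-monomial iff $\nu_1$ and $\bar\nu$ are.

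For a $\C$-subalgebra $R\subset K$, let $\RZ(R)$ be the set of valuations with $R\subset\cO_\nu$. Its topology is generated by the sets $\{\nu\mid g\in\cO_\nu\}$ with $g\in K$. By Zariski's theorem it is quasi-compact \cite[Chapter VI, \S17]{ZS60}.

\subsection{Quasi-monomial valuations}
An \emph{snc model} $(Y,E)$ of $X$ consists of a proper birational morphism $Y\to X$ with $Y$ smooth, and a reduced simple normal crossing divisor $E$ containing the exceptional locus. A \emph{stratum} is either $Y$ or a component of an intersection of components of $E$.

Let $\eta$ be the generic point of a stratum, cut out by local equations $y_1,\dots,y_s$ of components of $E$. Every nonzero $g\in\cO_{Y,\eta}$ is a finite sum $\sum u_\alpha y^\alpha$, where the $u_\alpha$ are units and $\alpha$ runs over the componentwise minimal exponents in the expansion of $g$ in $\kappa(\eta)[[y]]$. Given positive elements $w_1,\dots,w_s$ of an ordered abelian group, the formula
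$$
\nu_w(g)=\min_\alpha\langle w,\alpha\rangle
$$
defines a valuation centered at $\eta$, which we call \emph{monomial on $(Y,E)$}. If $w\in\Z^s_{>0}$ is primitive, then $\nu_w=\ord_F$ for the divisor $F$ of a weighted blow-up.

\begin{lem}\label{l:mono}
Let $\nu$ be a quasi-monomial valuation centered on $X$. On every sufficiently high snc model, $\nu$ is monomial with $\Q$-linearly independent weights, and $\kappa(\nu)$ is the residue field of its center.
\end{lem}

\begin{proof}
Let $s$ be the rational rank of $\nu$. By \cite[Theorem 1.1]{KK05}, $\cO_\nu$ dominates an $s$-dimensional regular local ring $\cO$ of a model of $K$, with parameters $y_1,\dots,y_s$ whose values are independent. Distinct monomials in $y$ have distinct values, so $\nu$ is monomial in $y$ and $\kappa(\nu)$ is the residue field of $\cO$.

Take any snc model $(Y,E)$ such that $E$ supports the divisors of the $y_j$ and the local ring at the center $\eta$ of $\nu$ contains $\cO$. Then $\kappa(\eta)=\kappa(\nu)$, so $\eta$ has codimension $s$. Each $y_j$ is a unit times a monomial in the equations of the components of $E$ through $\eta$. Hence there are exactly $s$ such components, and their values are independent.
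\end{proof}

In particular, the full valuations are those of rational rank $n$.

\begin{lem}\label{l:full}
If $x\in X$ is a closed point, every quasi-monomial $\nu\in\RZ(\cO_{X,x})$ is a coarsening of a full valuation centered at $x$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:mono}, $\kappa(\nu)$ is the function field of a stratum $W$. Since $W$ is proper over $X$, it has a closed point above $x$. Compose $\nu$ with the lexicographic monomial valuation in local coordinates of $W$ at this point.
\end{proof}

\subsection{Approximation by integer weights}
The next lemma replaces a valuation of any rank by a divisor of controlled size.

\begin{lem}\label{l:weights}
Let $w_1,\dots,w_s$ be positive, $\Q$-linearly independent elements of an ordered abelian group. There is a constant $C$ with the following property. For each integer $H\ge1$ there is $w'\in\Z^s_{>0}$, with entries at most $CH^{s-1}$, such that $\langle w',\gamma\rangle>0$ for all $\gamma$ in
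$$
P_H:=\left\{\gamma\in\Z^s\mid\langle w,\gamma\rangle>0\text{ and }\gamma_j\ge-H\text{ for all }j\right\}.
$$
\end{lem}

\begin{proof}
It suffices to treat the componentwise minimal elements $\gamma$ of $P_H$. We first show that their entries are $O(H)$. Assume that $w_1>\dots>w_s$ and that $\gamma_1,\dots,\gamma_{j-1}$ are $O(H)$. Put $\sigma=\sum_{i<j}\gamma_iw_i$, and let $G$ be the convex subgroup generated by $w_j$.

If $\sigma\notin G$, the sign of $\langle w,\gamma\rangle$ does not depend on $\gamma_j$, so $\gamma_j=-H$ by minimality. Suppose $\sigma\in G$. The integer vectors $(\gamma_1,\dots,\gamma_{j-1})$ with this property form a lattice, and using a fixed basis of it we get $\sigma\ge-C_1Hw_j$ for an integer $C_1\ge0$ independent of $H$. Thus $\langle w,\gamma\rangle\ge(\gamma_j-C_1H-sH)w_j$, and minimality gives $\gamma_j\le(C_1+s)H+1$.

Let $M$ consist of the minimal elements and the unit vectors. Since $w$ is positive on $M$, no nontrivial combination of elements of $M$ with nonnegative rational coefficients vanishes. Hence $0$ is not in the convex hull of $M$, and the polyhedron
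$$
\{u\in\R^s\mid\langle u,\gamma\rangle\ge1\text{ for all }\gamma\in M\}
$$
is nonempty. It contains no line, so it has a vertex, cut out by $s$ independent equations $\langle u,\gamma\rangle=1$. Multiply this vertex by the absolute value of the determinant of these equations. By Cramer's rule we obtain an integer vector $w'$ with entries $O(H^{s-1})$.
\end{proof}

\section{The log discrepancy function in higher rank}

\subsection{The order of a differential form}
By a \emph{frame} we mean a transcendence basis $h=(h_1,\dots,h_n)$ of $K$ over $\C$. It defines a nonzero form
$$
\dlog h:=\frac{dh_1}{h_1}\wedge\dots\wedge\frac{dh_n}{h_n}\in\Omega^n_K.
$$
Let $\nu$ be quasi-monomial of rational rank $s$. A frame is \emph{adapted} to $\nu$ if $h_1,\dots,h_s$ have independent values and $h_{s+1},\dots,h_n$ are units of $\cO_\nu$ with algebraically independent residues.

\begin{lem}\label{l:adapted}
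If $h$ is adapted to $\nu$, then $\dlog h'/\dlog h\in\cO_\nu$ for every frame $h'$.
\end{lem}

\begin{proof}
Choose a model as in Lemma~\ref{l:mono} such that $E$ supports the divisors of all entries of $h$ and $h'$. Both forms are then sections of $\Omega^n_Y(\log E)$. At the center $\eta$, write $h_i$ as a unit times $y^{\alpha_i}$; we have $\alpha_i=0$ for $i>s$. The residue of $\dlog h$ along the stratum is
$$
\det(\alpha_1,\dots,\alpha_s)\,\dlog(\bar h_{s+1},\dots,\bar h_n)\ne0.
$$
So $\dlog h$ generates $\Omega^n_Y(\log E)$ at $\eta$.
\end{proof}

\begin{defi}
The \emph{order} of a nonzero form $\omega\in\Omega^n_K$ at a quasi-monomial valuation $\nu$ is
$$
\nu(\omega):=\max_h\,\nu\left(\omega/\dlog h\right)\in\Gamma_\nu,
$$
where $h$ runs over all frames.
\end{defi}

By Lemma~\ref{l:adapted}, the maximum is attained at every adapted frame. The definition is compatible with coarsening, and $\nu(g\omega)=\nu(g)+\nu(\omega)$. For a prime divisor $F$ on a smooth model $Y$ it gives $1+\ord_F(\dv_Y\omega)$.

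Now let $X$ be normal, with $K_X=\dv_X\omega$, and let $\nu$ be centered on $X$. We set
$$
A_X^{(m)}(\nu):=\nu(\omega)-m^{-1}\nu\left(\cO_X(-mK_X)\right),\qquad A_{(X,\Delta)}(\nu):=\nu(\omega)-\nu(K_X+\Delta),
$$
the latter when $K_X+\Delta$ is $\Q$-Cartier. These elements of $\Gamma_\nu\otimes\Q$ do not depend on $\omega$, and are the usual log discrepancies when $\nu$ is divisorial.

\begin{lem}\label{l:snc}
Let $(Y,E)$ be an snc model and $\nu$ a quasi-monomial valuation centered on $X$. Then
$$
\nu(\omega)\ge\nu(\dv_Y\omega+E).
$$
The inequality is strict unless the center of $\nu$ on $Y$ is the generic point of a stratum. Equality holds if $\nu$ is monomial on $(Y,E)$ with independent weights or with integer weights.
\end{lem}

\begin{proof}
Let $y$ be the equations of the components of $E$ through the center $\xi$. Complete them to a frame $(y,z)$ in $\cO_{Y,\xi}$ such that $dy\wedge dz$ generates $\Omega^n_{Y,\xi}$. Then $\omega/\dlog(y,z)$ is a local equation of $\dv_Y\omega+E$ multiplied by $\prod z_i$. If $\xi$ is not the generic point of a stratum, we can take $z_1$ in the maximal ideal. This proves the first two assertions. For independent weights the frame $(y,z)$ is adapted, and for integer weights equality is the usual discrepancy formula for a weighted blow-up.
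\end{proof}

\subsection{A compactness theorem}
We first recall what is known for real valuations. Let $Y$ be the spectrum of a regular local ring $R$, essentially of finite type over $\C$, with fraction field $K$. Let $\omega_0$ generate $\Omega^n_R$. The log discrepancy of a real valuation $v\in\RZ(R)$ is
$$
A_Y(v)=\sup_{(Y',E')}v(K_{Y'/Y}+E')\in(0,+\infty],
$$
the supremum being over snc models of $Y$ \cite[\S5]{JM10}. Each term equals $v(\omega_0/\dlog h)$ for some frame $h$: in the proof of Lemma~\ref{l:snc}, replace each non-unit $z_i$ by $1+z_i$. Together with Lemma~\ref{l:mono} this gives
\begin{equation}\label{e:A}
A_Y(v)\le\sup_h v(\omega_0/\dlog h),\qquad\text{and}\qquad A_Y(v)=v(\omega_0)\ \text{ if $v$ is quasi-monomial.}
\end{equation}

\begin{thm}[{\cite[Theorem 7.3]{JM12}, \cite[Theorem 1.7]{BGMSYZ}}]\label{t:JM}
Let $\fb_\bullet$ be a graded sequence of nonzero ideals of $R$, and let $0\ne q\in R$. Assume that
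$$
\lambda:=\inf_v\frac{A_Y(v)+v(q)}{v(\fb_\bullet)}
$$
is finite, where $v\in\RZ(R)$ runs over the real valuations with $v(\fb_\bullet)>0$. Then the infimum is attained, and every valuation attaining it is quasi-monomial.
\end{thm}

The following result is the basis for the rest of the paper.

\begin{thm}\label{t:compact}
Let $R\subset K$ be a $\C$-algebra essentially of finite type, and let $0\ne\omega\in\Omega_K^n$. Let $S$ be any set of pairs $(g,m)$ with $0\ne g\in R$ and $m\in\Z_{>0}$. Assume that for every quasi-monomial $\nu\in\RZ(R)$ there is $(g,m)\in S$ with
$$
m\,\nu(\omega)\ge\nu(g).
$$
Then some finite subset of $S$ has the same property.
\end{thm}

\begin{proof}
For $(g,m)\in S$, let $U(g,m)$ be the set of all $\nu\in\RZ(R)$ such that
$$
(\omega/\dlog h)^m/g\in\cO_\nu\quad\text{for some frame }h.
$$
This set is open, and a quasi-monomial $\nu$ belongs to it iff $m\nu(\omega)\ge\nu(g)$. Call a valuation \emph{uncovered} if it lies in none of these sets. Since $\RZ(R)$ is quasi-compact, it is enough to prove the following statement, for arbitrary $K$, $R$, $\omega$ and $S$:
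\begin{center}
\emph{if some $\nu\in\RZ(R)$ is uncovered, then so is some quasi-monomial valuation in $\RZ(R)$.}
\end{center}
We argue by induction on $n$. There is nothing to prove if $\nu$ is trivial, which settles the case $n=0$, or if $S$ is empty. Otherwise, let $v$ be the rank one coarsening of $\nu$. We are free to enlarge $R$ inside $\cO_\nu$, since this strengthens the conclusion.

\smallskip
\emph{Step 1: reduction to the case where $v$ is quasi-monomial.}
By resolution of singularities, we may assume that $R$ is the local ring at the center of $\nu$ on a smooth model of $K$. Put $Y=\Spec R$ and write $\omega=q\omega_0$. Multiplying $\omega$ by a nonzero $q'\in R$ and each $g$ by $q'^m$ does not change the sets $U(g,m)$, so we may assume $q\in R$.

Let $\fb_l$ be the ideal generated by the products $g_1\cdots g_r$ with $(g_i,m_i)\in S$ and $\sum m_i\ge l$. These ideals form a graded sequence, and every real $v'\in\RZ(R)$ satisfies
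$$
v'(\fb_\bullet)=\inf_{(g,m)\in S}v'(g)/m.
$$
Since $\nu$ is uncovered, $m\,v(\omega/\dlog h)\le v(g)$ for all frames $h$ and all $(g,m)\in S$. By \eqref{e:A} we get
$$
0<A_Y(v)+v(q)\le v(\fb_\bullet).
$$
Thus $\lambda\le1$ in Theorem~\ref{t:JM}. If $\lambda<1$, take a quasi-monomial $v'$ attaining the infimum. Then $v'(\omega)=\lambda v'(\fb_\bullet)<v'(g)/m$ for all $(g,m)\in S$, so $v'$ is uncovered and we are done. If $\lambda=1$, then $v$ attains the infimum and is therefore quasi-monomial.

\smallskip
\emph{Step 2: the residual data.}
Take an snc model of the smooth model above on which $v$ is monomial with independent weights, at the generic point of a stratum $W$ of codimension $s\ge1$. The center of $\nu$ lies on $W$, and we replace $R$ by its local ring. Let $y_1,\dots,y_s\in R$ be the equations of the components containing $W$, and complete them to a frame $(y,z)$ in $R$ such that $dy\wedge dz$ generates $\Omega^n_R$. The ring $\bar R=R/(y)$ has fraction field $\kappa=\kappa(v)$, of transcendence degree $n-s$. We have $\nu=v*\bar\nu$ with $\bar\nu\in\RZ(\bar R)$.

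For $g\in K^*$ there is a unique $\alpha\in\Z^s$ with $v(g)=v(y^\alpha)$. Let $\bar g\in\kappa^*$ be the residue of $g/y^\alpha$. The map $g\mapsto\bar g$ is multiplicative, and it sends $R\setminus\{0\}$ into $\bar R$. Indeed, for every $l$ an element $g\in R$ is congruent modulo $(y)^l$ to a finite sum $\sum u_\beta y^\beta$ with $u_\beta\in R\setminus(y)$. The terms have distinct values, and for large $l$ the remainder has value greater than $v(g)$. So $\bar g$ is the class of $u_\alpha$.

Write $\omega=e\,\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_s}{y_s}\wedge dz$ with $e\in K^*$, and put
$$
\bar\omega:=\bar e\,d\bar z\in\Omega^{n-s}_\kappa,\qquad\bar S:=\left\{(\bar g,m)\mid(g,m)\in S,\ v(g)=m\,v(e)\right\}.
$$
The induction hypothesis applies to $\kappa$, $\bar R$, $\bar\omega$ and $\bar S$.

\smallskip
\emph{Step 3: descent and lifting.}
Let $\bar h$ be a frame of $\kappa$, and lift its entries to units $h$ of $R_{(y)}$. The determinant $J=\det(h_i^{-1}\partial h_i/\partial z_j)$ is a unit of $R_{(y)}$ with residue $\dlog\bar h/d\bar z$. For $(g,m)\in S$ set
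$$
\rho:=\left(\omega/\dlog(y,h)\right)^m/g=(e/J)^m/g.
$$
Since $\nu$ is uncovered we have $\nu(\rho)<0$, and so $v(\rho)\le0$. Equality holds exactly when $v(g)=m\,v(e)$, and then the residue of $\rho$ is
\begin{equation}\label{e:res}
\left(\bar\omega/\dlog\bar h\right)^m/\bar g.
\end{equation}
In that case \eqref{e:res} has negative value at $\bar\nu$. Hence $\bar\nu$ is uncovered for the residual data. By induction, some quasi-monomial $\mu\in\RZ(\bar R)$ is uncovered.

The valuation $\nu'=v*\mu$ is quasi-monomial and lies in $\RZ(R)$. Choose $\bar h$ adapted to $\mu$; then $(y,h)$ is adapted to $\nu'$. For each $(g,m)\in S$, either $v(\rho)<0$, or $v(\rho)=0$ and \eqref{e:res} has negative value at $\mu$. In both cases $\nu'(\rho)<0$, that is, $m\,\nu'(\omega)<\nu'(g)$. So $\nu'$ is uncovered.
\end{proof}

\section{Valuative characterization of non-lc ideals}

We return to the setting of the introduction. Fix a scheme point $x\in X$ and a nonzero germ $f\in R:=\cO_{X,x}$. After shrinking $X$ we may assume that $f$ is regular and that $K_X=\dv_X\omega$ is effective, so that the $\cO_X(-mK_X)$ are ideals. Note that
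\begin{equation}\label{e:mon}
\phi_{m',t'}\ge\phi_{m,t}\quad\text{if $m$ divides $m'$ and $0<t'\le t$.}
\end{equation}
Any finite set of levels can therefore be replaced by a single one.

\subsection{The ideals $\cJ_\Sigma$}
Fix $m$, and let the snc model $(Y,E)$ be a log resolution of $f$, $\omega$, $\cO_X(-mK_X)$ and $\fa_m$. By a \emph{stratum divisor} we mean a component $E_j$ of $E$, or the exceptional divisor of the blow-up of a stratum of codimension at least two. For $\nu$ quasi-monomial and $t$ rational, Lemma~\ref{l:snc} gives
\begin{equation}\label{e:sum}
\phi_{m,t}(\nu)\ge\sum_j\nu(E_j)\,\phi_{m,t}(\ord_{E_j}).
\end{equation}
The inequality is strict unless $\nu$ is centered at the generic point of a stratum, and it is an equality for stratum divisors.

\begin{lem}\label{l:level}
Assume that $f$ passes at level $(m,c)$ the finitely many stratum divisors in $\RZ(R)$. Then there is a rational $t\ge c$ such that $f$ passes every quasi-monomial $\nu\in\RZ(R)$ at level $(m,t)$.
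\end{lem}

\begin{proof}
If $c$ is rational, take $t=c$. Otherwise $\phi_{m,c}(\ord_F)=0$ forces $\ord_F(\fa_m)=0$, so a rational $t>c$ close to $c$ gives the same signs on all stratum divisors. The components with $\nu(E_j)>0$ belong to $\RZ(R)$, so $\phi_{m,t}(\nu)\ge0$ by \eqref{e:sum}. Suppose that equality holds and $\nu$ is nontrivial. Then $\nu$ is centered at the generic point of a stratum, and $\phi_{m,t}$ vanishes on all components containing it. So it vanishes on the corresponding stratum divisor, which has the same center on $X$ as $\nu$. This center is therefore not in $\Sigma$.
\end{proof}

The lemma shows that $\cJ_\Sigma(X,\fa_\bullet^c)$ is coherent. Indeed, let $U$ be an affine neighborhood of $x$, and suppose that $f\in\cO(U)$ satisfies the condition of level $(m,c)$ at $x$. By the lemma it does so on a neighborhood $\{g\ne0\}$ of $x$, with $g\in\cO(U)$. Applying the lemma on a model that also resolves $g$, we see that $g^lf$ satisfies the condition on all of $U$ for large $l$. Thus each $m$ defines a coherent ideal. By \eqref{e:mon} and the Noetherian property, one of these ideals contains all the others.

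\subsection{Valuative characterization}
The first assertion of Theorem~\ref{t:1} and Theorem~\ref{t:2}(b) are contained in the following statement. All valuations in it are taken in $\RZ(R)$, and all levels $(m,t)$ have $t\ge c$ rational.

\begin{thm}\label{t:main}
Assume that every point of $X\setminus\Sigma$ has codimension at most $k$. The following are equivalent:
\begin{enumerate}
\item[(i)] $f\in\cJ_\Sigma(X,\fa_\bullet^c)_x$;
\item[(ii)] there is a level at which $f$ passes all quasi-monomial valuations;
\item[(iii)] for each snc model, there is a level at which $f$ passes all divisorial valuations that are monomial on it;
\item[(iv)] $f$ passes every quasi-monomial valuation;
\item[(v)] $f$ passes every quasi-monomial valuation of rank at most $k+1$.
\end{enumerate}
If $\Sigma=\emptyset$ and $x$ is closed, they are also equivalent to:
\begin{enumerate}
\item[(vi)] $f$ passes every full valuation.
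\end{enumerate}
\end{thm}

Condition (iii) and Theorem~\ref{t:3}(b) will both be handled by the next lemma.

\begin{lem}\label{l:witness}
Let $\nu=\nu_w\in\RZ(R)$ be nontrivial and monomial with independent weights on an snc model $(Y,E)$ such that $E$ supports $\dv_Y(f\omega)$. Fix a rational $t>0$. There is a constant $C$ such that, whenever $f$ does not pass $\nu$ at level $(m,t)$, there is $w'\in\Z^s_{>0}$ with entries at most $Cm^{n-1}$ such that $f$ does not pass $\nu_{w'}$ at level $(m,t)$.
\end{lem}

\begin{proof}
Write $t=a/b$ with $a,b\in\Z_{>0}$. Let $y^\beta$ be an equation of $\dv_Y(f\omega)+E$ at the center of $\nu$. For $u=w$ and for $u\in\Z^s_{>0}$, Lemma~\ref{l:snc} gives
$$
bm\,\phi_{m,t}(\nu_u)=-\min_\alpha\langle u,\alpha-bm\beta\rangle,
$$
where $\alpha\in\N^s$ runs over the exponents occurring in the ideal $\cO_X(-mK_X)^b\fa_m^a$. The entries of $\gamma=\alpha-bm\beta$ are at least $-H$, with $H=O(m)$. By assumption $\langle w,\gamma\rangle\ge0$ for all these $\gamma$, so each of them is zero or lies in $P_H$. Take $w'$ from Lemma~\ref{l:weights}. Then $\phi_{m,t}(\nu_{w'})$ has the same sign as $\phi_{m,t}(\nu)$, and the two valuations have the same center.
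\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:level} gives (i)$\Rightarrow$(ii), and (ii) implies all the other conditions. Lemmas~\ref{l:mono} and~\ref{l:witness} give (iii)$\Rightarrow$(iv). Lemma~\ref{l:full} gives (vi)$\Rightarrow$(iv), since weak inequalities pass to coarsenings.

For (v)$\Rightarrow$(iv), let $\nu$ have rank greater than $k+1$, and let $\nu'$ be its coarsening of rank $k+1$. By Abhyankar's inequality the center of $\nu'$ has codimension at least $k+1$, so it lies in $\Sigma$. Hence $\phi_{m,t}(\nu')>0$ at some level, and then $\phi_{m,t}(\nu)>0$.

It remains to prove (iv)$\Rightarrow$(ii). Let $S$ be the set of pairs $(g_1^bg_2^a,\,bm)$, where $a$, $b$, $m$ are positive integers with $a/b\ge c$, and $g_1\in\cO_X(-mK_X)_x$ and $g_2\in(\fa_m)_x$ are nonzero. By (iv), Theorem~\ref{t:compact} applies to $S$ and the form $f\omega$. In view of \eqref{e:mon}, there is a level $(m_0,t_0)$ with $\phi_{m_0,t_0}\ge0$ on all quasi-monomial valuations.

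By \eqref{e:sum}, the nontrivial quasi-monomial valuations with $\phi_{m_0,t_0}=0$ have only finitely many centers on $X$. Let $I\subset R$ be the intersection of the prime ideals of those centers that lie in $\Sigma$, with $I=R$ if there are none. Then $I\ne0$. We claim that each quasi-monomial $\nu$ satisfies
\begin{equation}\label{e:gap}
l\,\phi_{m,t}(\nu)\ge\nu(I)
\end{equation}
for some level $(m,t)$ and some integer $l\ge1$. This is clear if $\nu(I)=0$. Otherwise, let $\nu'$ be the coarsening defined by the largest convex subgroup not containing $\nu(I)$. Then $\nu'(I)$ is positive and belongs to every nonzero convex subgroup of $\Gamma_{\nu'}$. As $\Sigma$ is stable under specialization, $\nu'$ is centered in $\Sigma$. So $\phi_{m,t}(\nu')>0$ at some level, and $l\,\phi_{m,t}(\nu')>\nu'(I)$ for large $l$. This strict inequality passes to $\nu$, which proves the claim.

Now apply Theorem~\ref{t:compact} again, to the pairs $(g^lu,\,lm')$ with $(g,m')\in S$, $0\ne u\in I$ and $l\ge1$. We obtain a single $l$ and a single level $(m,t)$ for which \eqref{e:gap} holds on all quasi-monomial valuations, and we may assume $\phi_{m,t}\ge\phi_{m_0,t_0}$. If $\nu$ is nontrivial and centered in $\Sigma$, then $\phi_{m_0,t_0}(\nu)>0$ or $\nu(I)>0$. In both cases $\phi_{m,t}(\nu)>0$, which proves (ii).
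\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:1}]
Let $U=\Spec B$, and let $J\subset B$ be the ideal defined by $\cJ_\Sigma(X,\fa_\bullet^c)$. For $\nu\in\RZ(B)$ quasi-monomial of rank at most $k+1$, the elements of $B$ that pass $\nu$ form, together with $0$, an ideal $J_\nu\supset J$. If $\fp$ is an associated prime of $B/J$, Theorem~\ref{t:main} gives
$$
JB_\fp=\bigcap_{\nu\in\RZ(B_\fp)}J_\nu B_\fp.
$$
The socle of $B_\fp/JB_\fp$ has finite length. So we can choose finitely many of these ideals whose intersection, taken modulo $JB_\fp$, meets the socle trivially. Do this for every $\fp$, and let $J'$ be the intersection of the chosen $J_\nu$. Then the submodule $J'/J$ of $B/J$ has no associated prime, so $J'=J$.
\end{proof}

\subsection{Divisorial criteria}

\begin{proof}[Proof of Theorem~\ref{t:3}{\rm(a)} and {\rm(b)}]
We begin with (b). If $f\in\cJ_\Sigma(X,\fa_\bullet^c)$, then all sufficiently divisible $m$ have the required property. Otherwise $f$ fails some quasi-monomial valuation, by Theorem~\ref{t:main}. Lemma~\ref{l:witness} then gives, for every $m$, a prime divisor $F$ with $\ord_F(\cI_N)=O(m^{n-1})$ that $f$ does not pass at level $(m,c)$. This proves (b).

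In (a), the inequality is necessary by \cite[Theorem 1.1]{BdFFU}, since $\ord_F(\cI_N)\ge1$ and $\theta\ge-1$. Conversely, suppose $f\notin\cJ(X,\fa_\bullet^c)$. By Theorem~\ref{t:main} there is a real quasi-monomial valuation $\nu$ with $\phi(\nu)\le0$. It is centered in $N$, because outside $N$ the variety is smooth and the $\fa_m$ are trivial. Write $\nu=\nu_w$ as in Lemma~\ref{l:witness}, with $w\in\R^s_{>0}$ and $w_1=1$. If $s=1$, then $\nu$ itself violates the inequality, so assume $s\ge2$.

With $\beta$ as in the proof of that lemma, consider the function
$$
\Phi(u):=\langle u,\beta\rangle-\inf_m m^{-1}\big(\nu_u(\cO_X(-mK_X))+c\,\nu_u(\fa_m)\big)
$$
on $\R^s_{>0}$. It equals $\phi(\nu_u)$ at $w$ and at integer points. It is finite, homogeneous and convex, hence Lipschitz near $w$. By Dirichlet's theorem there are primitive $w'\in\Z^s_{>0}$, with $q=w'_1$ arbitrarily large, such that $|w'-qw|_\infty\le q^{-1/(s-1)}$. The divisors $F$ with $\ord_F=\nu_{w'}$ satisfy
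$$
\phi(\ord_F)\le q\,\Phi(w)+O\big(q^{-1/(s-1)}\big)\le O\big(q^{-1/(n-1)}\big),
$$
while $\ord_F(\cI_N)/q\to\nu(\cI_N)>0$. As $\theta<1/(n-1)$, the inequality in (a) fails for every $\ep>0$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{t:2}{\rm(c)}]
We may assume that $X=\Spec B$ and that $\omega$ generates $\Omega^n_B$. Let $y$ be a frame adapted to $\nu$. The restriction of $\nu$ to $\C(y)$ has finitely many extensions $\nu,\nu_1,\dots,\nu_r$ to $K$, and their valuation rings are pairwise incomparable. Choose $u_i\in K^*$ with $\nu(u_i)>0$ and $\nu_i(u_i)\le0$. Choose $0\ne f\in B$ so divisible that $e:=f\omega/\dlog y$ and all the functions $ey_j^{\pm1}$ and $eu_i$ lie in $B$. Put
$$
\fa_m:=\{g\in B\mid\nu(g)>m\,\nu(e)\}.
$$
This is a graded sequence of nonzero ideals. Since $\nu(f\omega)=\nu(e)$, the germ $f$ fails $\nu$.

Let $\mu\ne\nu$ be quasi-monomial and centered on $X$. Among the Laurent monomials in $y$ and the $u_i$ there is a function $u$ with $\nu(u)>0$ and $\mu(u)\le0$. Indeed, if no monomial has this property, then $\mu$ and $\nu$ define the same total order on monomials. They then agree on $\C(y)$, so $\mu$ is one of the $\nu_i$. For large $m$ we have $e^mu\in\fa_m$, and therefore
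$$
\phi_{m,1}(\mu)\ge\mu(f\omega)-\mu(e)-m^{-1}\mu(u)\ge0.\qedhere
$$
\end{proof}

The next two examples prove Theorem~\ref{t:2}(a) and the last assertion of Theorem~\ref{t:3}. In both, $X=\C^n$ with coordinates $y_1,\dots,y_n$, the point $x$ is the origin, $f=1$ and $c=1$.

\begin{eg}\label{eg:lex}
Let $r=k+1\le n$. Let $\nu$ be the monomial valuation in $y_1,\dots,y_r$ whose weights are the unit vectors $e_1,\dots,e_r$ of $\Z^r$, ordered lexicographically. Put
$$
\fa_m=\{g\mid\nu(g)>(m,\dots,m)\},\qquad\omega_0=\frac{dy_1\wedge\dots\wedge dy_n}{y_1\cdots y_r}.
$$
Then $f$ fails $\nu$, so $f\notin\cJ_\Sigma(X,\fa_\bullet)$ for every $\Sigma$. If $\alpha\in\Z^r$ is lexicographically positive with entries at least $-m$, then $(y_1\cdots y_r)^my^\alpha\in\fa_m$. So every quasi-monomial $\mu$ satisfies
\begin{equation}\label{e:lex}
\phi_{m,1}(\mu)\ge\mu(\omega_0)-m^{-1}\mu(y^\alpha),\qquad\text{where }\mu(\omega_0)\ge0.
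\end{equation}

Let $\Sigma$ be the set of points of codimension at least $r$, and let $\mu$ have rank at most $k$. We check that $f$ passes $\mu$. This follows from \eqref{e:lex} if $\mu(y^\alpha)<0$ for some positive $\alpha$. Otherwise $\alpha\mapsto\mu(y^\alpha)$ is order preserving. It is not injective, since $\mu$ has rank less than $r$. Its kernel is thus a nonzero convex subgroup, and $\mu(y_r)=0$. Taking $\alpha=e_r$ gives $\phi_{m,1}(\mu)\ge\mu(\omega_0)\ge0$. By Lemma~\ref{l:snc}, equality forces the center of $\mu$ to be the generic point of a stratum of $\{y_1\cdots y_{r-1}=0\}$, which is not in $\Sigma$. This proves Theorem~\ref{t:2}(a).

Next take $r=n\ge2$, $\Sigma=\emptyset$ and $\cI_N=(y_1)$. Suppose that $\phi_{m,1}(\ord_F)<0$. Applying \eqref{e:lex} to $\alpha=e_n$ and $\alpha=e_j-me_{j+1}$ gives $\ord_F(y_n)\ge1$ and $\ord_F(y_j)>m\ord_F(y_{j+1})$. Hence $\ord_F(\cI_N)>m^{n-1}$, and Theorem~\ref{t:3}(b) is false for $\theta=n-1$.
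\end{eg}

\begin{eg}
Let $n\ge2$, and let $w=(1,w_2,\dots,w_n)$ be a basis of a real number field of degree $n$, with positive entries. By \cite[Chapter V]{Cas57}, there is $\delta>0$ such that
$$
|w'-w'_1w|_\infty\ge\delta\,(w'_1)^{-1/(n-1)}\quad\text{for all }w'\in\Z^n_{>0}.
$$
Put $\fa_m=\{g\mid\nu_w(g)\ge m\sum w_j\}$ and $N=\{0\}$. Then $\phi(\nu_w)=0$, so $f\notin\cJ(X,\fa_\bullet)$.

Let $F$ be centered at $0$, and put $w'_j=\ord_F(y_j)$ and $\tau=\min_jw'_j/w_j$. The powers of the coordinates show that $\ord_F(\fa_\bullet)\le\tau\sum w_j$. Hence
$$
\phi(\ord_F)\ge D:=\sum_j(w'_j-\tau w_j).
$$
All terms of this sum are nonnegative, so $|w'-w'_1w|_\infty=O(D)$. If $D\le1$, we also have $w'_1\le\tau+1=O(\ord_F(\cI_N))$. It follows that $\phi(\ord_F)\ge\ep\,\ord_F(\cI_N)^{-1/(n-1)}$ with $\ep>0$ independent of $F$. So Theorem~\ref{t:3}(a) is false for $\theta=1/(n-1)$.
\end{eg}

\section{Log canonical boundaries}

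\begin{proof}[Proof of Corollary~\ref{c:4}]
If $(X,\Delta)$ is log canonical, Lemma~\ref{l:snc} on a log resolution shows that $A_{(X,\Delta)}\ge0$ on all quasi-monomial valuations. If $\Delta$ is effective and $m(K_X+\Delta)$ is Cartier, then $A_X^{(m)}\ge A_{(X,\Delta)}$. So both conditions are necessary.

Write $K_X=\dv_X\omega$. The effective divisors $\Delta\sim_\Q-K_X$ are those of the form $m^{-1}\dv(g)-K_X$ with $g$ a nonzero global section of $\cO_X(-mK_X)$, and then
$$
A_{(X,\Delta)}(\nu)=\nu(\omega)-m^{-1}\nu(g).
$$
If $X$ is affine, these sheaves are globally generated, so the condition in (a) implies the one in (b). Assume the latter. By Lemma~\ref{l:full} it holds for all quasi-monomial valuations centered on $X$.

Cover $X$ by finitely many affine open sets $U$, and choose $0\ne q\in\cO(U)$ with $K_X+\dv(q)\ge0$ on $U$. Then $q^mg\in\cO(U)$ for all $g$ as above. Apply Theorem~\ref{t:compact} to $\cO(U)$, the form $q\omega$ and the pairs $(q^mg,m)$. After taking powers we obtain one $m$ and finitely many sections $g_1,\dots,g_r$ of $\cO_X(-mK_X)$ such that
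\begin{equation}\label{e:finite}
m\,\nu(\omega)\ge\min_i\nu(g_i)
\end{equation}
for all divisorial valuations centered on $X$.

Let $(Y,E)$ be a log resolution of $\omega$ and of the fractional ideal $(g_1,\dots,g_r)$, and let $g$ be a general linear combination of the $g_i$. By Bertini's theorem, $\dv_Y(g)=G+M$, where the fixed part $G$ is supported on $E$ and $M+E$ is a reduced simple normal crossing divisor. Put $\Delta=m^{-1}\dv_X(g)-K_X$. The crepant pull-back of $\Delta$ to $Y$ is $m^{-1}(G+M)-\dv_Y\omega$. Its coefficients are at most $1$ along $E$ by \eqref{e:finite}, and equal to $1/m$ along $M$. So $(X,\Delta)$ is log canonical.
\end{proof}

We conclude with a cone, in the spirit of \cite{Zha14}, which satisfies the condition of Corollary~\ref{c:4}(a) at every real valuation but has no log canonical boundary.

\begin{eg}\label{eg:cone}
Let $V$ be the ruled surface over an elliptic curve defined by the nonsplit extension of $\cO$ by $\cO$. It has a section $C$ with $C^2=0$ and $-K_V\sim2C$, and $h^0(V,mC)=1$ for all $m\ge0$ \cite{Ati57}. Let $X$ be the normal affine cone over $V$ with respect to an ample line bundle $L$. It is resolved by the total space $p\colon Y\to V$ of $L^{-1}$, with zero section $V_0$.

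The global sections of $\cO_X(-mK_X)$ form the module $\bigoplus_jH^0(V,-mK_V+jL)$. Intersecting with the nef curve $C$ shows that only $j\ge0$ occurs. Since $K_Y+V_0\sim p^*K_V$ and $p^*L\sim-V_0$, we get
$$
A_X^{(m)}(\nu)=A_{(Y,V_0)}(\nu)-m^{-1}\min_{j,D}\big(j\,\nu(V_0)+\nu(p^*D)\big),
$$
where $j\ge0$ and $D\in|-mK_V+jL|$.

For $\nu=\ord_{V_0}$, the choice $j=0$ gives $A_X^{(m)}(\nu)=0$. Every other real valuation has $A_{(Y,V_0)}(\nu)>0$. Since $-K_V$ is nef, there are base point free systems $|-mK_V+jL|$ with $j/m$ arbitrarily small, and so $A_X^{(m)}(\nu)>0$ for a suitable $m$.

Now let $\nu$ be the monomial valuation of rank two with $\nu(V_0)=(1,0)$ and $\nu(p^*C)=(0,1)$ in lexicographically ordered $\Z^2$. We have $A_{(Y,V_0)}(\nu)=(0,1)$, and the minimum above is attained at $j=0$, $D=2mC$. Hence
$$
A_X^{(m)}(\nu)=(0,-1)<0\quad\text{for every }m,
$$
and $X$ admits no log canonical boundary.
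\end{eg}

\end{document}
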